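\documentclass[11pt,aps,prd,nofootinbib,notitlepage,amsmath,amssymb]{revtex4}

\begin{document}

\title{Deformed Lorentz Symmetry of Multiphonon States\\ with Additive Energy and Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The phonons of certain viscoelastic fluids possess a deformed Lorentz symmetry, which has so far been confined to single excitations because their energies and momenta add linearly. Here we extend it to any number $N$ of phonons, in any spatial dimension and exactly in the deformation parameter $\epsilon$, without changing the addition law. The boosts act collectively. With the ordinary total energy, momentum and angular momentum they close into the one-phonon polynomial algebra, with $\epsilon$ replaced by $\epsilon/N$ and one additional helicity term. We obtain a unitary representation of the Lorentz group on the whole Fock space, compatible with nontrivial number-conserving scattering. For number-changing reactions we find a sharp criterion: on a band $k<k_*$, boost generators that make all the additive conservation laws covariant exist if and only if $k_*$ does not exceed the Landau critical wavenumber. Finally, we prove that the collective action is unavoidable: boosts that also preserve spectators for every $N$ exist only if the phonon dispersion is exactly Lorentzian or Galilean.
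\end{abstract}

\maketitle

\section{Introduction}

In Doubly Special Relativity (DSR) a modified energy-momentum relation is made observer independent by letting boosts act nonlinearly \cite{amelino,ms}. Since a nonlinear map does not preserve sums, the law of composition of momenta is normally deformed as well \cite{judes,ms2}, although the additivity of energy alone can be retained \cite{mandanici}. For polynomial deformations of first order this link is expressed by the ``golden rules'' \cite{golden1,golden2}, according to which linear composition requires an unmodified dispersion relation. A modified dispersion relation with additive conservation laws is therefore usually taken as the mark of Lorentz Invariance Violation (LIV).

Hydrodynamic analogues \cite{agrev} are a natural testing ground for this distinction, because translation invariance fixes their composition law to be linear. Marino \cite{marino25} showed that phonons in a class of viscoelastic fluids obey the DSR1-type relation
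\begin{equation}
E^2=c_s^2{\bf p}^2\left(1+\frac{E}{E_p}\right)+m^2c_s^4\,,
\label{dsr1}
\end{equation}
where $c_s$ is the speed of sound and $E_p$ an analogue Planck energy. Marino, Shabir and Faizal \cite{msf} then found a local boost generator for a single phonon, showed that it closes with translations and rotations into a polynomial algebra, and integrated it in $(1+1)$ dimensions. They concluded that, in the absence of a coproduct, the boost has no multiparticle extension preserving both the deformed kinematics and linear composition. In a companion paper \cite{smf} the same authors constructed a global Lorentz action on the one-particle shell. They also proved that the linearizing map, applied to each particle separately, respects the addition of momenta only if it is affine.

These obstructions leave room for boosts that act on a multiphonon state as a whole. In this work we construct such boosts and determine their limits. Throughout, each phonon obeys Eq.~\eqref{dsr1} exactly, and the total energy and momentum are ordinary sums. In Sec.~\ref{sec:boost} we extend the generator and the algebra of Ref.~\cite{msf}, and the group action of Ref.~\cite{smf}, to every phonon number. In Sec.~\ref{sec:landau} we show that reactions which change the phonon number can be included precisely when the phonon band lies below the Landau critical wavenumber. In Sec.~\ref{sec:spect} we prove a no-go result which, unlike that of Ref.~\cite{smf}, allows the boost of each phonon to depend arbitrarily on the total energy and momentum of the others.

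Several ingredients have precedents. Magueijo and Smolin \cite{ms2} proposed the replacement $E_p\to NE_p$ for a system of $N$ particles, together with a nonlinear composition law that reduces to the sum for equal momenta. Gonzalez-Mestres \cite{gm} observed, in a preferred-frame setting, that additivity for comoving bodies requires a deformation parameter that decreases with their mass. Changes of variables mixing the momenta of two particles were used perturbatively in Ref.~\cite{ccr} to generate deformed composition laws. Here an exact change of variables of this kind is used to keep the composition linear for arbitrary momenta.

\section{Multiphonon states of the acoustic model}
\label{sec:model}

We work in $d\geq1$ spatial dimensions, in the frame of the fluid, with $\hbar=c_s=m=1$ and $\epsilon=mc_s^2/E_p>0$. Equation~\eqref{dsr1} becomes $\omega^2=k^2(1+\epsilon\omega)+1$, with $k=|{\bf k}|$. Its physical branch and the group velocity ${\bf v}=\nabla\omega$ are
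\begin{equation}
\omega=\omega_\phi+\frac{\epsilon}{2}k^2\,,\qquad
\omega_\phi=\sqrt{1+k^2+\frac{\epsilon^2}{4}k^4}\,,\qquad
{\bf v}=\frac{1+\epsilon\omega}{\omega_\phi}\,{\bf k}\,.
\label{disp}
\end{equation}
The boost generator of Ref.~\cite{msf} is
\begin{equation}
D^\psi_a=T\partial_{x_a}+x_a\partial_T+i\epsilon T\partial_{x_a}\partial_T-\frac{i\epsilon}{2}x_a\nabla^2\,.
\label{Dpsi}
\end{equation}
On an on-shell wave $e^{i({\bf k}\cdot{\bf x}-\omega T)}$ it acts as $-\omega_\phi\partial_{k_a}$. On mode amplitudes, defined with the measure $d^dk/\omega_\phi$, it is therefore the vector field $\omega_\phi\partial_{k_a}$. This is the generator that we shall extend.

We first note that $\omega$ has a positive-definite Hessian. Write $\omega_\phi=|Z|$ with $Z=(1,{\bf k},\epsilon k^2/2)$, and let dots denote derivatives along a straight line in ${\bf k}$ space. Then
\begin{equation}
\omega_\phi\,\ddot\omega_\phi=\left[|\dot Z|^2-\frac{(Z\cdot\dot Z)^2}{|Z|^2}\right]+\frac{\epsilon^2}{2}k^2|\dot{\bf k}|^2>0\,.
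\end{equation}
The bracket is positive because $\dot Z\neq0$ has vanishing first component, and so is not parallel to $Z$. The remaining term $\epsilon k^2/2$ in $\omega$ is also convex. In particular, distinct wavevectors have distinct group velocities.

We treat phonons as bosonic quanta of the branch \eqref{disp}. An $N$-phonon state is labelled by $({\bf k}_1,\dots,{\bf k}_N)$ and has total energy and momentum
\begin{equation}
Q=(E,{\bf P})=\sum_{i=1}^N\big(\omega({\bf k}_i),{\bf k}_i\big)\,.
\label{Q}
\end{equation}
Rotations are generated by $J_{ab}=\sum_i(k_{ia}\partial_{k_{ib}}-k_{ib}\partial_{k_{ia}})$. Any transformation of the wavevectors keeps each phonon on shell. We call $d$ smooth vector fields $X_a$ on the space of wavevectors \emph{boost generators} if

(i) $X_aQ$ takes the same value on any two states with the same $Q$;

(ii) $\det(X_aP_b)\neq0$ on every state.

\noindent Condition (i) is the infinitesimal statement that a reaction which conserves the sums \eqref{Q} in one frame conserves them in all frames. Condition (ii) says that every boost changes the total momentum. We impose (i) first at fixed $N$, and in Sec.~\ref{sec:landau} also between states of different $N$.

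The comoving states ${\bf k}_1=\dots={\bf k}_N={\bf k}$ will play a special role. On them every vector field satisfies
\begin{equation}
X_aE={\bf v}({\bf k})\cdot X_a{\bf P}\,.
\label{tangent}
\end{equation}

We now separate the collective motion from the internal one. Write ${\bf k}_i={\bf P}/N+{\bf q}_i$, where $q=({\bf q}_1,\dots,{\bf q}_N)$ belongs to the Euclidean space $\mathcal R_N$ defined by $\sum_i{\bf q}_i=0$. At fixed ${\bf P}$ the internal energy
\begin{equation}
h(q)=\sum_i\omega({\bf P}/N+{\bf q}_i)-N\omega({\bf P}/N)
\end{equation}
vanishes at $q=0$ together with its gradient on $\mathcal R_N$, and its Hessian $h''$ is positive definite everywhere. Its sublevel sets are thus compact. We can turn $h$ into a sum of squares by the homotopy method of Moser and Palais \cite{moser,palais}, which convexity makes global. For $0\le t\le1$ let $h_t=(1-t)h+t|q|^2$, and define the symmetric matrices
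\begin{equation}
S_t(q)=\int_0^1h_t''(sq)\,ds\,,\qquad B(q)=\int_0^1(1-s)\,h''(sq)\,ds-1\,.
\end{equation}
The first is positive definite, and Taylor's formula gives $\nabla h_t=S_tq$ and $\partial_th_t=-q\cdot Bq$. Along the smooth flow
\begin{equation}
\frac{dq}{dt}=S_t(q)^{-1}B(q)\,q
\label{moserflow}
\end{equation}
we therefore have $dh_t(q(t))/dt=-q\cdot Bq+S_tq\cdot S_t^{-1}Bq=0$. A trajectory with $h_t=c$ stays in the compact set $\{h\le c\}\cup\{|q|^2\le c\}$, so it exists on the whole interval $[0,1]$, both forward and backward. The map $q(0)\mapsto y=q(1)$ is then a diffeomorphism of $\mathcal R_N$, smooth in ${\bf P}$ and $\epsilon$, with $|y|^2=h(q(0))$. We have obtained global coordinates
\begin{equation}
\chi_\epsilon:({\bf k}_1,\dots,{\bf k}_N)\mapsto({\bf P},y)\in\mathbb R^d\times\mathcal R_N\,,\qquad E=N\omega({\bf P}/N)+|y|^2\,.
\label{normal}
\end{equation}
Since Eq.~\eqref{moserflow} is built only from $h$ and the Euclidean metric, $\chi_\epsilon$ commutes with rotations and with permutations of the phonons. The same construction at $\epsilon=0$ gives coordinates $\chi_0$ for $N$ relativistic particles of unit mass.

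\section{Deformed boost generator for $N$ phonons}
\label{sec:boost}

For $\sigma\geq0$ consider the map $F_\sigma(E,{\bf P})=(\Omega,{\bf \Pi})$, where
\begin{equation}
\Omega=E-\frac{\sigma}{2}P^2\,,\qquad {\bf\Pi}=g\,{\bf P}\,,\qquad g=\sqrt{1+\frac{\sigma^2}{4}P^2}\,,
\label{F}
\end{equation}
and $P=|{\bf P}|$. It is a diffeomorphism of $\mathbb R^{1+d}$, with inverse
\begin{equation}
{\bf P}=\left(\frac{2}{1+\sqrt{1+\sigma^2\Pi^2}}\right)^{1/2}{\bf\Pi}\,,\qquad E=\Omega+\frac{\sigma}{2}P^2\,.
\label{Finv}
\end{equation}
For $\sigma=\epsilon$ it is the one-particle linearization of Ref.~\cite{smf}. We take instead
\begin{equation}
\sigma=\epsilon/N\,.
\label{sigmaN}
\end{equation}
Equation~\eqref{disp} then gives $N\omega({\bf P}/N)=\sqrt{N^2+\Pi^2}+\sigma P^2/2$, and Eq.~\eqref{normal} becomes
\begin{equation}
\Omega=\sqrt{N^2+\Pi^2}+|y|^2\,.
\end{equation}
This is the energy of $N$ relativistic particles whose $\chi_0$ coordinates are $({\bf\Pi},y)$. Hence the composition
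\begin{equation}
\Phi_N:\ ({\bf k}_1,\dots,{\bf k}_N)\ \xrightarrow{\ \chi_\epsilon\ }\ ({\bf P},y)\ \longrightarrow\ ({\bf\Pi},y)\ \xrightarrow{\ \chi_0^{-1}\ }\ ({\bf p}_1,\dots,{\bf p}_N)
\label{Phi}
\end{equation}
is a diffeomorphism of $\mathbb R^{Nd}$ which commutes with rotations and permutations, and which satisfies
\begin{equation}
\sum_i(p_i^0,{\bf p}_i)=F_\sigma(Q)\,,\qquad p_i^0=\sqrt{1+{\bf p}_i^2}\,.
\label{sums}
\end{equation}
Thus the sum of the auxiliary four-momenta is an invertible function of the sum of the physical ones. This does not contradict the affine rigidity theorem of Ref.~\cite{smf}, because each ${\bf p}_i$ is a function of all the wavevectors. For $\epsilon\to0$, $\Phi_N$ tends smoothly to the identity.

Let $K_a=\sum_ip_i^0\,\partial/\partial p_{ia}$ be the ordinary boosts of the auxiliary particles, regarded through $\Phi_N$ as vector fields on phonon states. Since $\Phi_N$ commutes with rotations, they obey
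\begin{equation}
[K_a,K_b]=J_{ab}\,,\qquad K_a\Pi_b=\delta_{ab}\Omega\,,\qquad K_a\Omega=\Pi_a\,.
\label{K}
\end{equation}
We define the $N$-phonon deformed generator by
\begin{equation}
D_a=A_{ab}K_b\,,\qquad A_{ab}=\frac{\partial\Pi_b}{\partial P_a}\bigg|_\sigma=g\,\delta_{ab}+\frac{\sigma^2}{4g}P_aP_b\,,
\label{D}
\end{equation}
where repeated spatial indices are summed. The matrix $A$ is symmetric and positive definite.

\subsection{Deformed Poincar\'e algebra}
\label{sec:algebra}

Equations \eqref{K} and \eqref{D} give $D_a\Pi_c=\Omega A_{ac}$, while the chain rule gives $D_a\Pi_c=(D_aP_b)A_{bc}$. Hence $D_aP_b=\Omega\,\delta_{ab}$. Moreover $D_a\Omega=A_{ab}\Pi_b=P_a(1+\sigma^2P^2/2)$ and $D_aE=D_a\Omega+\sigma P_a\Omega$. Regarding $E$ and ${\bf P}$ as multiplication operators, we find
\begin{equation}
[D_a,P_b]=\delta_{ab}\left(E-\frac{\sigma}{2}P^2\right),\qquad [D_a,E]=P_a(1+\sigma E)\,.
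\label{alg1}
\end{equation}
The right-hand sides depend only on $Q$, and $\Omega\geq N$, so conditions (i) and (ii) hold.

The commutator of two boosts is
\begin{equation}
[D_a,D_b]=A_{ac}A_{bl}J_{cl}+(D_aA_{bl}-D_bA_{al})K_l\,.
\end{equation}
The last term vanishes, since $D_aA_{bl}=\Omega\,\partial^2\Pi_l/\partial P_a\partial P_b$ is symmetric in $a$ and $b$. The first equals $g^2J_{ab}+(\sigma^2/4)(P_aP_cJ_{cb}+P_bP_cJ_{ac})$. Introducing $W_{abc}=P_aJ_{bc}+P_bJ_{ca}+P_cJ_{ab}$, and noting that $D_a$ rotates as a vector, we obtain
\begin{equation}
[D_a,D_b]=\left(1+\frac{\sigma^2}{2}P^2\right)J_{ab}-\frac{\sigma^2}{4}P_cW_{abc}\,,\qquad
[J_{ab},D_c]=\delta_{bc}D_a-\delta_{ac}D_b\,.
\label{alg2}
\end{equation}
The algebra thus closes polynomially, with Casimir invariant
\begin{equation}
M^2=\Omega^2-\Pi^2=E^2-P^2(1+\sigma E)\,.
\label{casimir}
\end{equation}
It is a symmetry of the $N$-phonon evolution, because $e^{-iET}D_ae^{iET}=D_a+iTP_a(1+\sigma E)$ commutes with $i\partial_T-E$.

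For $N=1$ we have $D_a=\omega_\phi\partial_{k_a}$ and $W_{abc}=0$. We then recover the generator \eqref{Dpsi} and the algebra of Ref.~\cite{msf}, whose auxiliary Hamiltonian is our $\Omega$. For $N\geq2$ and $d\ge3$ the tensor $W_{abc}$ is nonzero; in $d=3$ it is the helicity ${\bf P}\cdot{\bf J}$ times the Levi-Civita symbol. Its contribution to Eq.~\eqref{alg2} cannot be dropped, since the cyclic sum of $[D_c,[D_a,D_b]]$ would then equal $\sigma^2\Omega W_{abc}$, in violation of the Jacobi identity.\footnote{The coefficient of this term can be checked independently. At fixed $M<1/\sigma$ put $\rho=\sqrt{1-\sigma^2M^2}$ and $1+\sigma E=\rho e^{\theta}$. Equation~\eqref{casimir} gives $\rho\cosh\theta=1+\sigma^2P^2/2$ and $\rho\sinh\theta=\sigma\Omega$. With $D'_a=D_a/\sqrt\rho$, $\kappa=\sqrt\rho/\sigma$ and $P_0=\kappa\theta$, one finds $[D'_a,P_0]=P_a$, $[D'_a,P_b]=\delta_{ab}\kappa\sinh(P_0/\kappa)$ and $[D'_a,D'_b]=\cosh(P_0/\kappa)J_{ab}-P_cW_{abc}/4\kappa^2$. These are the $\kappa$-Poincar\'e commutators in the standard basis \cite{lnr}. The $\kappa$-Poincar\'e coproduct plays no role here.}

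The value \eqref{sigmaN} is also forced. Suppose that some vector fields satisfy Eq.~\eqref{alg1} with an unspecified $\sigma$, and evaluate Eq.~\eqref{tangent} on a comoving state with ${\bf k}\neq0$. Using Eq.~\eqref{disp} we get
\begin{equation}
0=(1+N\sigma\omega)\left(\omega-\frac{\epsilon k^2}{2}\right)-(1+\epsilon\omega)\left(\omega-\frac{N\sigma k^2}{2}\right)=(N\sigma-\epsilon)\left(\omega^2+\frac{k^2}{2}\right).
\label{forced}
\end{equation}
For two phonons on a line, for example, Eq.~\eqref{alg1} determines the generator completely,
\begin{equation}
Dk_1=\frac{P(1+\sigma E)-v(k_2)\,(E-\sigma P^2/2)}{v(k_1)-v(k_2)}\,,
\end{equation}
and likewise with $1\leftrightarrow2$, where now $P=k_1+k_2$. The pole at $k_1=k_2$ cancels only for $\sigma=\epsilon/2$. The scaling $E_p\to NE_p$ postulated in Ref.~\cite{ms2} is here a consequence of additivity.

\subsection{Finite boosts and interactions}

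Finite transformations must be generated by $K_a=(A^{-1})_{ab}D_b$. Indeed, along the flow of $D_1$ one has $dP_1/d\lambda=\Omega\geq\max(N,\sigma P^2/2)$, so the momentum diverges at a finite value of $\lambda$. For one phonon this divergence is the pole of the elliptic solution of Ref.~\cite{msf}. The fields $K_a$ have complete flows, and for every $\Lambda\in SO^+(1,d)$ we can set
\begin{equation}
\Lambda_N=\Phi_N^{-1}\circ(\Lambda\times\dots\times\Lambda)\circ\Phi_N\,.
\label{finite}
\end{equation}
This is a smooth group action that commutes with permutations. By Eq.~\eqref{sums}, the ordinary sum of the transformed energies and momenta is
\begin{equation}
Q'=F_\sigma^{-1}\big(\Lambda F_\sigma(Q)\big)\,,
\label{Qprime}
\end{equation}
which Eqs.~\eqref{F} and \eqref{Finv} give in closed form.

The operator $\mathcal V_N\Psi=|\det d\Phi_N|^{1/2}\,\Psi\circ\Phi_N$ is unitary on $L^2(\mathbb R^{Nd})$ and preserves Bose symmetry. Let $U^{(0)}_N$ be the usual representation of the Lorentz group on $N$ free scalar bosons. Then $\bigoplus_N\mathcal V_NU_N^{(0)}(\Lambda)\mathcal V_N^{-1}$, with the vacuum left invariant, implements Eq.~\eqref{finite}. We have established our first result.

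\emph{For every $d$ and $\epsilon$, the phonon Fock space carries a unitary representation of the Lorentz group under which the additive conservation laws of all number-conserving reactions are covariant. Rotations act as usual, and the boosts reduce to the ordinary ones as $\epsilon\to0$. In each sector the generators \eqref{D} and the additive charges $E$, ${\bf P}$, $J_{ab}$ obey Eqs.~\eqref{alg1} and \eqref{alg2} with $\sigma=\epsilon/N$.}

The symmetry is not restricted to free phonons. The construction of Bakamjian and Thomas \cite{bt,kp} adds a rotationally invariant internal interaction to the mass operator of $N$ relativistic bosons. It yields a unitary Poincar\'e representation with an interacting Hamiltonian $H_{\rm rel}$ and with the free momentum and angular momentum. Given such a model, define
\begin{equation}
H=\mathcal V_NH_{\rm rel}\mathcal V_N^{-1}+\frac{\epsilon}{2N}P^2\,.
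\label{H}
\end{equation}
This reduces to $E$ when the interaction is switched off. It commutes with the additive momentum ${\bf P}$, which is a function of ${\bf\Pi}$. The pair $(H,{\bf P})$ transforms by Eq.~\eqref{Qprime} under the transported Lorentz group. The last term of Eq.~\eqref{H} cancels in $e^{iHT}e^{-iET}$, so if the relativistic model has a scattering operator $S_{\rm rel}$, that of the phonons is $\mathcal V_NS_{\rm rel}\mathcal V_N^{-1}$. The modified dispersion, linear conservation laws and exact boost invariance are therefore compatible with nontrivial scattering.

\section{Number-changing reactions and the Landau wavenumber}
\label{sec:landau}

The law \eqref{Qprime} depends on $N$, so it does not apply to a reaction such as $2\to3$. We now require condition (i) for any two states, whatever their phonon numbers, and call such generators \emph{universal}. Since the viscoelastic model is meant to hold on a limited band \cite{msf}, we consider states in which every $k_i<k_*$, with $k_*\le\infty$.

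The answer is governed by the function
\begin{equation}
\ell(k)=\omega-k\frac{d\omega}{dk}=-k^2\frac{d}{dk}\left(\frac{\omega}{k}\right)=\frac{1-\epsilon\,\omega k^2/2}{\omega_\phi}\,,
\label{ell}
\end{equation}
where the last form follows from Eq.~\eqref{disp}. It is positive below, and negative above, a unique wavenumber $k_L$. There $\epsilon\omega k^2=2$ and hence $\omega^2=k^2+3$, so that
\begin{equation}
\epsilon\,k_L^2\sqrt{k_L^2+3}=2\,.
\label{kL}
\end{equation}
At $k_L$ the phase velocity reaches its minimum $v_L$, which is Landau's critical velocity \cite{landau}.

Suppose first that $k_*>k_L$. Choose an integer $n$ so large that $\nu=(n+1)/n$ satisfies $\nu k_L<k_*$. The difference $\omega(\nu k)/(\nu k)-\omega(k)/k$ is negative at $k=k_L/\nu$ and positive at $k=k_L$, so it vanishes at some intermediate $k$. For a wavevector of this length,
\begin{equation}
(n+1)\big(\omega({\bf k}),{\bf k}\big)=n\big(\omega(\nu{\bf k}),\nu{\bf k}\big)\,.
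\label{resonance}
\end{equation}
We have found two comoving states in the band with the same $Q$. If (i) holds between them, Eq.~\eqref{tangent} gives $[{\bf v}(\nu{\bf k})-{\bf v}({\bf k})]\cdot X_a{\bf P}=0$ for all $a$. The two group velocities differ, so (ii) fails. There are thus no universal boosts, whatever algebra they might be required to obey.

Suppose now that $k_*\le k_L$. We parametrize the total energy and momentum as
\begin{equation}
(E,{\bf P})=M\big(\omega({\bf w}),{\bf w}\big)\,,\qquad M>0\,,\quad w<k_L\,.
\label{Mw}
\end{equation}
The ratio $P/E=w/\omega(w)$ increases from $0$ to $1/v_L$, and the Jacobian of Eq.~\eqref{Mw} is $M^d\ell(w)>0$. Hence $(M,{\bf w})$ are smooth global coordinates on the cone $\mathcal C=\{E>v_LP\}$. On this cone define
\begin{equation}
F(Q)=F_{\epsilon/M}(Q)=M\,F_\epsilon\big(\omega({\bf w}),{\bf w}\big)\,.
\label{Funiv}
\end{equation}
The second form shows that $F$ is a diffeomorphism of $\mathcal C$ onto an open subset of the forward light cone. It also shows that $\Omega^2-\Pi^2=M^2$, so $M$ satisfies Eq.~\eqref{casimir} with $\sigma=\epsilon/M$. The map $F$ makes no reference to $N$.

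It remains to lift $F$ to the phonon states. Let $\mathcal C_N$ be the part of $\mathcal C$ with $P<Nk_L$. Every $N$-phonon state with $P<Nk_L$, and in particular every state in the band, has $Q\in\mathcal C_N$, because $E\geq N\omega({\bf P}/N)>v_LP$. The derivative of $\mu\,\omega({\bf P}/\mu)$ with respect to $\mu$ is $\ell(P/\mu)$, so on $\mathcal C_N$
\begin{equation}
E-N\omega({\bf P}/N)=(M-N)\,I_N\,,\qquad I_N=\int_0^1\ell\!\left(\frac{P}{N+t(M-N)}\right)dt\,.
\end{equation}
Both $N$ and $M$ exceed $P/k_L$, so $I_N$ is smooth and strictly positive. Since $\Omega=\sqrt{M^2+\Pi^2}$, it follows that
\begin{equation}
\Omega-\sqrt{N^2+\Pi^2}=r_N\,\big[E-N\omega({\bf P}/N)\big]\,,\qquad
r_N=\frac{M+N}{\big(\Omega+\sqrt{N^2+\Pi^2}\big)\,I_N}\,,
\label{r}
\end{equation}
where $r_N(Q)$ is smooth, strictly positive and rotationally invariant.

We now replace the middle arrow of Eq.~\eqref{Phi} by
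\begin{equation}
({\bf P},y)\ \longmapsto\ \big({\bf\Pi}(Q),\sqrt{r_N(Q)}\;y\big)\,.
\end{equation}
By Eqs.~\eqref{normal} and \eqref{r}, the resulting auxiliary particles have total four-momentum $F(Q)$. Conversely, an auxiliary state $({\bf\Pi},y')$ whose total four-momentum lies in $F(\mathcal C_N)$ determines $Q$, and hence ${\bf P}$ and $y=y'/\sqrt{r_N(Q)}$, smoothly. The new $\Phi_N$ is thus a diffeomorphism from the states with $P<Nk_L$ onto an open set. It again commutes with rotations and permutations, and it tends to the identity as $\epsilon\to0$.

Define $K_a$ and $D_a$ as before, with $\sigma=\epsilon/M$. The derivation of Eqs.~\eqref{alg1} and \eqref{alg2} used only Eq.~\eqref{K} and the fact that $K_a$ and $J_{ab}$ annihilate $\sigma$. Both remain true, because $M$ is the invariant mass of the auxiliary particles. The right-hand sides of Eq.~\eqref{alg1} are now the same functions of $Q$ for all $N$, and $\Omega>0$. On comoving states $M=N$, in agreement with Eq.~\eqref{forced}. This proves our second result.

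\emph{Universal boost generators exist on the band $k<k_*$ if and only if $k_*\le k_L$. In that case they can be chosen to close with the rotations into the Lorentz algebra (the fields $K_a$), or to obey Eqs.~\eqref{alg1} and \eqref{alg2} with $\sigma=\epsilon/M$ (the fields $D_a$).}

Finite universal boosts are given by Eq.~\eqref{finite} for as long as the state remains in the band. They act on the totals as $F^{-1}\Lambda F$ for every $N$. The restriction to the band cannot be avoided. For large odd $N$, a set of $N$ phonons at rest has the same $Q$ as $N-1$ phonons of the band moving in opposite pairs. A boost that brings the former close enough to the band edge gives them more energy than any $N-1$ phonons of the band can carry.

For $\epsilon\ll1$, Eq.~\eqref{kL} gives $k_L\simeq(2/\epsilon)^{1/3}$, or in physical units
\begin{equation}
c_s\,p_L\simeq\left(2m^2c_s^4E_p\right)^{1/3}\,.
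\end{equation}
This scale lies far above the rest energy and far below $E_p$. It is known that a threshold for particle decay conflicts with a relativity principle \cite{golden1}, but the present bound is more restrictive. By Eq.~\eqref{normal}, one phonon can decay into $n\geq2$ phonons only if $\omega({\bf k})\geq n\,\omega({\bf k}/n)$. This condition reads $\omega^2-k^2(1+\epsilon\omega/n)\geq n^2$, that is, $\epsilon\omega k^2\geq n(n+1)$. For band edges with $2<\epsilon\,\omega(k_*)k_*^2<6$ every phonon is therefore stable, and yet the collective resonances \eqref{resonance} already exclude universal boosts.

\section{Spectator phonons}
\label{sec:spect}

If phonon $i$ takes no part in a reaction, both $Q$ and ${\bf k}_i$ are unchanged. For it to remain a spectator in a boosted frame one needs, for each $i$,

(iii) $X_a{\bf k}_i$ takes the same value on any two $N$-phonon states with the same $Q$ and the same ${\bf k}_i$.

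\noindent This holds for boosts that act on each phonon separately. It also holds if the transformation of a phonon depends in an arbitrary way on the total energy and momentum of the others. We show that for $\epsilon\neq0,1$ and $N\geq5$, conditions (i)--(iii) are incompatible on any band, even when (i) is imposed only at fixed $N$.

Let $X$ be one of the generators and put $e({\bf k})=(\omega({\bf k}),{\bf k})$. We work near a state with pairwise distinct wavevectors. Their group velocities are then distinct, so for any $i\neq j$ the images of the differentials $de({\bf k}_i)$ and $de({\bf k}_j)$ together span $\mathbb R^{1+d}$. In other words, any two phonons can absorb an arbitrary small change of $Q$. Consequently, the level set $\mathcal F$ of $Q$ is a manifold near this state, and each projection $\mathcal F\to{\bf k}_i$ is a submersion. Moreover, the tangent space of $\mathcal F$ is spanned by vectors that move only ${\bf k}_1$, ${\bf k}_2$ and at most one further wavevector.

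By (iii), on $\mathcal F$ we have $Xe({\bf k}_i)=G_i({\bf k}_i)$, with $G_i$ smooth on an open set. By (i), $\sum_iG_i({\bf k}_i)$ is constant on $\mathcal F$. At each point of $\mathcal F$ there is therefore a matrix $L$ of Lagrange multipliers such that
\begin{equation}
dG_i({\bf k}_i)=L\,de({\bf k}_i)\,,\qquad i=1,\dots,N\,.
\end{equation}
Any two of these equations determine $L$, which is thus a smooth function of any chosen pair of wavevectors. For $N\geq5$ each of the spanning vectors leaves some pair fixed, so $L$ is locally constant on $\mathcal F$. It follows that $G_i=Le+{\rm const}$ on an open set. This step is a variant of the classical characterization of collision invariants (see Ref.~\cite{spohn} for phonons), here needed at a single value of $Q$.

Since $G_i$ is tangent to the shell $C\equiv\omega^2-k^2(1+\epsilon\omega)-1=0$, we have found an affine vector field
\begin{equation}
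Y=(\alpha\omega+{\bf b}\cdot{\bf k}+\gamma)\,\partial_\omega+(\omega{\bf u}+R{\bf k}+{\bf f})\cdot\nabla_{\bf k}
\end{equation}
for which the polynomial
\begin{equation}
YC=(\alpha\omega+{\bf b}\cdot{\bf k}+\gamma)(2\omega-\epsilon k^2)-2(1+\epsilon\omega)\,{\bf k}\cdot(\omega{\bf u}+R{\bf k}+{\bf f})
\end{equation}
vanishes on an open piece of the shell. Divide $YC$ by $C$ as a polynomial in $\omega$. The remainder is at most linear in $\omega$ and vanishes on the same piece. For $\epsilon\neq1$ the polynomial $1+k^2+\epsilon^2k^4/4$ is not a square, so $\omega({\bf k})$ is not a rational function and the remainder must be zero. For $\epsilon\neq0$ the polynomial $C$ is cubic, so the quotient is a constant. Evaluating at $\omega=0$, ${\bf k}=0$ shows that this constant is zero, and hence $YC\equiv0$.

The linear terms of $YC$ now give $\gamma=0$ and ${\bf f}=0$. The cubic terms give ${\bf b}={\bf u}=0$, and the term in $\omega^2$ gives $\alpha=0$. Therefore $X\omega({\bf k}_i)=0$ for every $i$. We conclude that $X_aE=0$ on all states with distinct wavevectors, and by continuity on all states. On a comoving state with ${\bf k}\neq0$, Eq.~\eqref{tangent} then contradicts (ii).

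The two excluded values are true exceptions. At $\epsilon=0$ the ordinary Lorentz boosts satisfy (i)--(iii). At $\epsilon=1$ one has $\omega=1+k^2$, and the Galilean boosts $\sum_i\partial_{k_{ia}}$ do so. This gives our third result.

\emph{For any $d$, any band and any fixed $N\geq5$, boost generators that preserve spectators exist if and only if $\epsilon=0$ or $\epsilon=1$.}

\section{Discussion and conclusions}

We have shown that linear addition of energy and momentum does not confine the deformed Lorentz symmetry of Ref.~\cite{msf} to a single phonon. Its generator and polynomial algebra extend to every sector, and the Lorentz group acts unitarily on the whole Fock space. Number-changing reactions can be included, with boosts defined within the band, exactly up to the Landau wavenumber. There is no conflict with the golden rules \cite{golden1,golden2}, which assume that the total momentum transforms by the same polynomial law as a single momentum. The law of Sec.~\ref{sec:boost} is polynomial but depends on $N$, while that of Sec.~\ref{sec:landau} is independent of $N$ but contains $\epsilon/M$.

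The existence of the group action and the Landau criterion hold for any smooth, positive, isotropic dispersion relation with positive-definite Hessian. In Sec.~\ref{sec:boost} one takes ${\bf\Pi}={\bf P}$ and $\Omega=E-N\omega({\bf P}/N)+\sqrt{N^2+P^2}$. In Sec.~\ref{sec:landau} one takes $F=M(\sqrt{1+w^2},{\bf w})$. The function $\ell$ is strictly decreasing, and $k_L$ is its zero, or infinity if it has none. The proofs for the generators $K_a$ are otherwise unchanged. For a quantum fluid whose physical excitations follow the massive Bogoliubov branch $\omega_\phi$, for instance, one finds $k_L=\sqrt{2/\epsilon}$.

The symmetry has definite limits. For $N\geq2$ the generators are constructed in momentum space, and we do not claim that they are differential operators of finite order in position space. Invariant interactions exist, as Eq.~\eqref{H} shows, but we do not claim that the nonlinear terms of a particular fluid are among them. Most importantly, the boosts refer to a complete isolated system. By Sec.~\ref{sec:spect}, for $\epsilon\neq0,1$ no choice of boosts can make the notion of a spectator observer independent for all $N$.

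These results refine the boundary between LIV and DSR drawn in Ref.~\cite{smf}. Below the Landau wavenumber, the conservation laws of all isolated phonon reactions are covariant under one and the same deformed boost, even though the composition law is linear. At the kinematical level, the rest frame of the fluid is singled out by reactions involving phonons beyond $k_L$, or by the requirement that observers agree on which phonons take part in a reaction.

\end{document}
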